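\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cP}{{\cal P}}

\title{Holographic Space-time for Trajectories in Relative Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holographic Space-time (HST) gives each time-like trajectory its own quantum system. Its Quantum Principle of Relativity (QPR) requires these systems to agree wherever their causal diamonds overlap. Implementing this for trajectories in relative motion has been the main open problem of the formalism. We give an exact solution in four dimensional Minkowski space, for all trajectories at once. It covers every state of a conserved species of particles whose total rest mass has a Schwarzschild radius no larger than one tick of the clock. The particles may be free Dirac particles or interacting lattice fermions. Hilbert space dimensions obey the area law exactly, and all trajectories have the same time dependent Hamiltonian. Empty diamonds are maximally uncertain, and a rest mass $M$ in a diamond of radius $R$ is a constrained state with entropy deficit $2\pi RM$. For Dirac particles of mass $m$, a cocompact discrete subgroup of the Poincar\'e group is an exact symmetry, and every diamond reproduces the Poincar\'e covariant continuum state up to errors exponentially small in $mR$. We also prove that continuous translations cannot be exact symmetries of finite diamonds, that the mass bound is optimal up to a factor of four, and that the deficit cannot register kinetic energy if superpositions are preserved. The models do not contain gravitational attraction or black holes.
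\end{abstract}

\section{Introduction}

Two observers who can both watch an experiment must agree about its outcome. In quantum field theory this is automatic, since both draw their observables from one algebra. It stops being automatic if the information available to each is limited by an area. A causal diamond of radius $R$ contains of order $R^3$ mutually space-like Planck sized diamonds, but has only of order $R^2$ q-bits with which to describe them. Each observer must compress the contents of a diamond, and differently boosted observers must do so in compatible ways.

Holographic Space-time (HST), developed by Banks and Fischler and reviewed in \cite{source}, takes this compatibility as a principle. A trajectory is a nested sequence of diamonds. The Covariant Entropy Principle (CEP) gives a diamond of area $A$ a Hilbert space of dimension $e^{A/4G}$, and time evolution respects the nesting. An empty diamond is maximally uncertain, and localized objects are constrained states, an idea that goes back to \cite{bfm}. The Quantum Principle of Relativity (QPR) says that the largest diamond in the overlap of two others is a tensor factor of each, and that the two density matrices induced on it have the same spectrum. It is a joint condition on Hamiltonians and initial states.

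In \cite{source} the QPR is used for geodesics at relative rest, and its implementation for relative motion is named as the chief unsolved problem. The overlap conditions had been solved for the comoving trajectories of a homogeneous $p=\rho$ cosmology \cite{bfmann}. The later Hilbert bundle formulation \cite{bundle} satisfies them in the empty diamond state and stresses that they must also hold for localized excitations. For such excitations, boosted diamonds are treated in \cite{smatrix,burden} by a coarse grained matching of frozen q-bits. Both papers say that a microscopic solution is missing.

We construct one. The input is a causal quantum mechanics of particles with conserved number. The output is a single sequence of unitary time steps on Hilbert spaces of dimension $e^{A/4G}$, together with an initial state on every trajectory for every state of the particles. The density matrices on all overlaps are then exactly equal, whatever the relative velocity or acceleration (Theorem \ref{main}). Each diamond holds the state of the particles inside it and nothing about those outside. This excludes the vacuous solutions in which all diamonds of one size have the same state. We apply the construction to interacting lattice fermions and to the continuum Dirac equation (Theorem \ref{dirac}). Section 5 shows that three restrictions on the result are unavoidable.

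It has long been known that states too light to collapse fit into an area's worth of q-bits \cite{ckn}. Overlapping q-bits give approximate realizations of volume many degrees of freedom \cite{overlap}. The difficulty here is to make the compressions of all diamonds exactly compatible, using only a unitary map and a partial trace, when the empty state supplies no pure q-bits to work with. Such maps belong to the noisy operations of quantum thermodynamics \cite{hho}, and we borrow from that subject the device of representing a Boltzmann factor by a degeneracy \cite{second}.

\section{The Holographic Variables and Their Constraints}

A diamond whose tips are separated by proper time $2R$ has a screen of area $4\pi R^2$. Time in HST is discrete. Choose the tick $\ell$ so that $b=e^s$ is an integer at least $2$, where $s=\pi\ell^2/G$. The smallest choice is of order the Planck length. A diamond has {\it size} $n$ if $R=n\ell$. Its Hilbert space is
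\begin{equation}
\cH_n=\cH_{n-1}\otimes\CC^{b^{2n-1}},\qquad d_n\equiv\dim\cH_n=e^{sn^2}=e^{A/4G}.
\end{equation}
For $b=2^c$ this is the Fock space of $c$ matrices of fermionic oscillators, each $n\times n$.

Diamonds have integer size unless we say otherwise, so the radius of an overlap is rounded down to a whole number of ticks. Their positions and rest frames are arbitrary. By the reverse triangle inequality, a proper subdiamond has strictly smaller size. A {\it trajectory} $X$ is any chain $D_1\subset D_2\subset\cdots$ in which $D_n$ has size $n$. Every time-like curve of infinite proper length defines such chains, and every diamond belongs to one.

\subsection{Particles in the Bulk}

Consider fermions of mass $m>0$, on a Fock space with number operator $\hat N$, in the Heisenberg picture. Put
\begin{equation}
\mu=2\pi m\ell,\qquad\hbox{so that}\qquad \mu n=2\pi Rm .
\end{equation}
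A {\it particle net} consists of the following data.
\begin{itemize}
\item[(P1)] For each diamond $D$ there are operators $a_1,\ldots,a_{v(D)}$ obeying the canonical anti-commutation relations, each lowering $\hat N$ by one. They and their adjoints generate a matrix algebra $\cB(D)$.
\item[(P2)] If $O\subset D$ then $\cB(O)\subset\cB(D)$. The generators of space-like separated diamonds anti-commute.
\item[(P3)] For all $D$ of size $n$ we have $v(D)\le v_n$, where the integers $v_n$ are non-decreasing and
\begin{equation}\label{growth}
K_n\equiv nv_n\le\tfrac1{12}(1-e^{-\mu})\,e^{\mu n/2}.
\end{equation}
\end{itemize}
The last condition allows far more modes than the volume. A polynomial bound on $v(D)$ implies it, once we replace $\cB(D)$ by $\CC$ for sizes below some fixed $n_0$.

The {\it physical states} are the density matrices $\rho$ that commute with $\hat N$ and have at most $N$ particles, for a fixed $N\ge1$. They include all superpositions with a given particle number. The algebra $\cB(D)$ acts irreducibly on the exterior algebra $\cF(D)=\Lambda\CC^{v(D)}$, which is graded by $N_D=\sum_i a_i^\dagger a_i$. We call a map {\it graded} if it preserves the degree.

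Let $\rho_D$ be the density matrix on $\cF(D)$ that represents $\rho$ on $\cB(D)$. For $B\in\cB(D)$ we have $[N_D,B]=[\hat N,B]$, since this holds for the generators. Hence $\rho_D$ commutes with $N_D$. It is supported on $N_D\le N$, because any product of $N+1$ annihilators kills $\rho$.

\begin{lemma}\label{graded}
If $O\subset D$, there is a graded unitary $\cF(D)\to\cF(O)\otimes\Lambda\CC^{v(D)-v(O)}$, independent of $\rho$, under which $\rho_O$ is the partial trace of $\rho_D$.
\end{lemma}

\begin{proof}
Since $\cB(O)$ is a full matrix subalgebra, $\cF(D)=\cF(O)\otimes\cF'$ with $\cB(O)$ acting on the first factor. Both $N_D$ and $N_O$ have the same commutators with $\cB(O)$ as $\hat N$ does. So $N'=N_D-N_O$ acts on $\cF'$ alone. From $\Tr\, z^{N_D}=(1+z)^{v(D)}$ we get $\Tr_{\cF'}\, z^{N'}=(1+z)^{v(D)-v(O)}$, which identifies $\cF'$ as a graded space.
\end{proof}

We can now state the main result. A channel is a completely positive, trace preserving linear map, and $S$ is the von Neumann entropy.

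\begin{theorem}\label{main}
Take any particle net, and suppose that
\begin{equation}\label{mass}
2GNm\le\ell,\qquad\hbox{equivalently}\qquad N\mu\le s .
\end{equation}
There are unitaries $T_n$ on $\cH_n$, the same for all trajectories, and channels $\Phi^X_n$ from physical states to states on $\cH_n$, with the following properties. Here $D$ is the diamond of size $n$ on $X$, and $R=n\ell$.
\begin{itemize}
\item[(i)] {\rm Evolution.} The state induced by $T_n\Phi^X_n(\rho)T_n^\dagger$ on $\cH_{n-1}$ is $\Phi^X_{n-1}(\rho)$.
\item[(ii)] {\rm Relativity.} Suppose the diamond $O$ of size $k$ on a trajectory $X'$ lies in $D$. Then there is a unitary $W:\cH_n\to\cH_k\otimes\CC^{d_n/d_k}$, independent of $\rho$, such that
\begin{equation}\label{qpr}
\Tr_2\,[W\,\Phi^X_n(\rho)\,W^\dagger]=\Phi^{X'}_k(\rho)\qquad\hbox{for every physical }\rho .
\end{equation}
\item[(iii)] {\rm Localization.} $\Phi^X_n(\rho)$ depends only on $\rho_D$, and equals $1/d_n$ when $D$ contains no particles. A channel recovers $\rho_D$ from it with trace norm error at most $e^{-\pi mR}$.
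\item[(iv)] {\rm Constraints.} If $\rho_D$ is a pure state of $j$ particles, $\Phi^X_n(\rho)$ is maximally uncertain on a subspace of dimension $\lceil d_ne^{-2\pi Rjm}\rceil$. In general, for $n\ge2$,
\begin{equation}\label{deficit}
\frac{A}{4G}-S(\Phi^X_n(\rho))=2\pi Rm\langle N_D\rangle-S(\rho_D)+\theta,\qquad|\theta|\le(1+\pi mR)\,e^{-\pi mR}.
\end{equation}
\end{itemize}
\end{theorem}

The QPR follows from (ii). Given diamonds $D,D'$ on any two trajectories and any diamond $O\subset D\cap D'$, choose a trajectory $X'$ containing $O$ and apply (\ref{qpr}) to both parents. They assign $O$ the same density matrix. Equation (\ref{deficit}) has the form of the relative entropy version of the Bekenstein bound \cite{casini}.

\subsection{The Code}

We store the particles in a label space $\cL_n=\Lambda\CC^{K_n}$, whose degree $j$ part $\cL_n^j$ has dimension at most $K_n^j$. For $0\le j\le N$ define
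\begin{equation}
x_{nj}=d_ne^{-j\mu n},\qquad g_{nj}=\lceil x_{nj}\rceil,\qquad t_n=K_ne^{-\mu n}.
\end{equation}
Conditions (\ref{mass}) and (\ref{growth}) give
\begin{equation}\label{basic}
x_{nj}\ge e^{sn(n-1)}\ge d_{n-1}\ge1,\qquad t_n\le\tfrac1{12}(1-e^{-\mu})\,e^{-\pi mR}.
\end{equation}
Choose mutually orthogonal subspaces
\begin{equation}
C_{nj}=\cL_n^j\otimes\CC^{g_{nj}}\subset\cH_n,\qquad1\le j\le N .
\end{equation}
We call the second factor {\it soft}. There is room for these subspaces: since $g_{nj}\le2x_{nj}$, the fraction of the dimension of $\cH_n$ that they occupy is
\begin{equation}\label{eta}
\eta_n\le2\sum_{j\ge1}t_n^j\le3t_n\le\tfrac14e^{-\pi mR}.
\end{equation}
For $j=0$ we put $C_{n0}=\cH_n$, which is entirely soft and contains all the others. A block diagonal state $\sigma=\oplus_{j\le N}\sigma_j$ on $\cL_n$ is encoded as
\begin{equation}\label{code}
\cE_n(\sigma)=\sigma_0\frac1{d_n}+\sum_{j=1}^N\sigma_j\otimes\frac1{g_{nj}} ,
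\end{equation}
where the $j$th term is supported on $C_{nj}$.

These are constraints of the kind used in HST. Suppose $b=2^c$ and $\mu/\ln2$ is an integer. Then (\ref{eta}) is Kraft's inequality for a prefix code. We can therefore let each basis state of $\cL^j_n$ freeze the first $2\pi Rjm/\ln2$ oscillators at specified occupation numbers, leaving the rest free.

The channels of the theorem will be
\begin{equation}\label{phi}
\Phi^X_n(\rho)=\cE_n\big(J^X_n\rho_DJ_n^{X\dagger}\big),
\end{equation}
for graded isometries $J^X_n:\cF(D)\to\cL_n$ chosen in the next section. Properties (iii) and (iv) hold for any such choice.

\begin{proof}[Proof of (iii) and (iv)]
The first sentence of each is immediate from (\ref{code}). To decode, measure which $C_{nj}$ with $j\ge1$ the system is in and discard the soft factor. If it is in none of them, output the vacuum. This inverts every term of (\ref{code}) except the first, which it misreads with probability $\eta_n$. The trace norm error is $2\sigma_0\eta_n\le e^{-\pi mR}$. Finally apply a channel that inverts the isometry $J^X_n$.

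For the entropy, draw an eigenvector $\alpha$ of $\sigma$, of definite degree $j$, with probability equal to its eigenvalue. Choose an orthonormal basis of $\cH_n$ that contains bases of all the spaces $\alpha\otimes\CC^{g_{nj}}$ with $j\ge1$. Draw a basis vector $y$ uniformly from $\alpha\otimes\CC^{g_{nj}}$, or from the whole basis if $j=0$. The state (\ref{code}) is diagonal, with the distribution of $y$. In terms of Shannon entropies,
\begin{equation}
S(\cE_n(\sigma))=H(\alpha)+H(y|\alpha)-H(\alpha|y).
\end{equation}
The first term is $S(\rho_D)$. The second is $\langle\ln g_{nj}\rangle$, which exceeds $\ln d_n-\mu n\langle j\rangle$ by an amount between $0$ and $1/x_{nN}\le e^{-2\pi mR}$. For the third, $y$ determines $\alpha$ once we know whether $j=0$. That bit can be guessed from $y$ with error probability at most $\eta_n$. Fano's inequality gives $0\le H(\alpha|y)\le\eta_n\ln(e/\eta_n)\le(1+\pi mR)e^{-\pi mR}$. The two corrections enter with opposite signs, and (\ref{deficit}) follows.
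\end{proof}

\section{Time Dependent Hamiltonians and Overlaps}

When we pass to a smaller diamond, some particles remain inside and some do not. The small diamond must keep no trace of those that are left out, so their labels and their constraints have to move into the discarded factor. The particles that remain need fewer constraints in the smaller diamond, and this frees just enough of that factor to keep the alternatives orthogonal. The soft dimensions do not divide one another, so we need a preliminary lemma. Its proof is a variant of the spectral tetris construction of frame theory \cite{tetris}.

\begin{lemma}\label{soft}
For integers $g\ge g'\ge1$ and $q=\lceil g/g'\rceil+1$, there is an isometry $I:\CC^g\to\CC^{g'}\otimes\CC^q$ with $\Tr_2\,[II^\dagger/g]=1/g'$.
\end{lemma}

\begin{proof}
Put $L=g/g'$. For $0\le p<g$ and $0\le a<g'$, let $w_{pa}$ be the length of $[p,p+1)\cap[aL,(a+1)L)$, and define
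\begin{equation}
I|p\rangle=\sum_a\sqrt{w_{pa}}\;|a\rangle\otimes\big|\,p-\lfloor aL\rfloor\,\big\rangle .
\end{equation}
When $w_{pa}>0$ the second label lies between $0$ and $q-1$. Different $p$ use disjoint sets of basis vectors and $\sum_aw_{pa}=1$, so $I$ is an isometry. Since $L\ge1$, different $a$ have different second labels at fixed $p$. The partial trace is therefore diagonal, with entries $\sum_pw_{pa}/g=1/g'$.
\end{proof}

\begin{lemma}\label{key}
Let $1\le k<n$ and $Q=d_n/d_k$, and write $\cL_n=\cL_k\otimes\cX$ with $\cX=\Lambda\CC^{K_n-K_k}$. There is a unitary $T_{nk}:\cH_n\to\cH_k\otimes\CC^Q$ such that
\begin{equation}\label{intertwine}
\Tr_2\,[T_{nk}\,\cE_n(\sigma)\,T_{nk}^\dagger]=\cE_k(\Tr_\cX\,\sigma)
\end{equation}
for every block diagonal $\sigma$ with at most $N$ particles.
\end{lemma}

\begin{proof}
Any unitary takes the first term of (\ref{code}) to $\sigma_0/d_k$ after the partial trace. So we may assume $K_n\ge1$, and we need only specify $T_{nk}$ on the spaces
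\begin{equation}
C_{nj}=\bigoplus_{i+r=j}\cL_k^i\otimes\cX^r\otimes\CC^{g_{nj}},\qquad1\le j\le N .
\end{equation}
In the summand $(i,r)$, $i$ particles remain and $r$ are left out. By (\ref{basic}), $x_{nj}\ge d_k\ge x_{ki}\ge1$. Lemma \ref{soft} thus gives an isometry $\CC^{g_{nj}}\to\CC^{g_{ki}}\otimes\CC^{q_{ir}}$ with
\begin{equation}\label{qbound}
q_{ir}\le\frac{x_{nj}+1}{x_{ki}}+2\le y_{ir}+3\le4y_{ir},\qquad y_{ir}\equiv\frac{x_{nj}}{x_{ki}}=Q\,e^{-\mu rn-\mu i(n-k)}\ge1 .
\end{equation}
Regrouping the factors, we have mapped the summand isometrically into
\begin{equation}\label{regroup}
C_{ki}\otimes\big(\cX^r\otimes\CC^{q_{ir}}\big).
\end{equation}

Now reserve mutually orthogonal subspaces $\cQ_r$ ($0\le r<N$) and $\cQ'_r$ ($1\le r\le N$) of $\CC^Q$. Embed the bracket in (\ref{regroup}) into $\cQ_r$ if $i\ge1$, and into $\cQ'_r$ if $i=0$. By (\ref{qbound}), $\cQ_0$ needs dimension at most $Qe^{-\mu}+3$. For $r\ge1$, each of $\cQ_r$ and $\cQ'_r$ needs dimension at most $K_n^r\cdot4Qe^{-\mu rn}=4Qt_n^r$. We also have $Qt_n\ge1$, because $Q\ge e^{s(2n-1)}\ge e^{\mu n}$ and $K_n\ge1$. By (\ref{basic}) the total needed is at most
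\begin{equation}
Qe^{-\mu}+3Qt_n+\frac{8Qt_n}{1-t_n}\le Q\,(e^{-\mu}+12t_n)\le Q ,
\end{equation}
so the subspaces exist.

Two different summands use the same reserved subspace only if they have the same $r$ and different $i\ge1$. In that case their spaces $C_{ki}$ are orthogonal. Hence all summands have orthogonal images. We have defined an isometry on $\oplus_{j\ge1}C_{nj}$, and we let $T_{nk}$ be any unitary extension of it.

Consider the term $\sigma_j\otimes1/g_{nj}$ of (\ref{code}). Different summands with this $j$ have different $r$, so they occupy orthogonal subspaces of $\CC^Q$, and the partial trace removes the cross terms between them. Let $\sigma_{ir}$ be the diagonal block of $\sigma$ on $\cL_k^i\otimes\cX^r$. By Lemma \ref{soft} it contributes $(\Tr_{\cX^r}\sigma_{ir})\otimes1/g_{ki}$, supported on $C_{ki}$. The term $\sigma_0/d_k$ is the case $i=r=0$ of the same formula. Since $\sum_r\Tr_{\cX^r}\sigma_{ir}$ is the degree $i$ block of $\Tr_\cX\sigma$, the sum is (\ref{intertwine}).
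\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Let $O\subset D$ have sizes $k<n$, and let $J:\cF(O)\to\cL_k$ be a graded isometry. We have $K_n-K_k\ge v_n\ge v(D)-v(O)$. So the second factor in Lemma \ref{graded} embeds in $\cX$ as a graded space. Tensoring this embedding with $J$ gives a graded isometry $\tilde J:\cF(D)\to\cL_n$ with
\begin{equation}\label{extend}
\Tr_\cX\,[\tilde J\rho_D\tilde J^\dagger]=J\rho_OJ^\dagger\qquad\hbox{for all physical }\rho .
\end{equation}
On each trajectory choose any graded isometry $J^X_1$, and obtain $J^X_n$ from $J^X_{n-1}$ in this way. Put $T_n=T_{n,n-1}$ for $n\ge2$, and $T_1=1$. Then (i) follows from (\ref{intertwine}) and (\ref{extend}).

For (ii), apply the same extension to $J=J_k^{X'}$. Now $\tilde J$ and $J^X_n$ are two graded isometries from $\cF(D)$ to $\cL_n$. So there is a graded unitary $Y$ on $\cL_n$ with $YJ_n^X=\tilde J$. Let $\hat Y$ act as $Y\otimes1$ on each $C_{nj}$ with $j\ge1$, and as the identity on their orthogonal complement. Then $\hat Y\cE_n(\sigma)\hat Y^\dagger=\cE_n(Y\sigma Y^\dagger)$, and by (\ref{intertwine}) and (\ref{extend}) the unitary
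\begin{equation}\label{W}
W=T_{nk}\,\hat Y
\end{equation}
satisfies (\ref{qpr}). If $k=n$ then $O=D$, and the same argument works with $\tilde J=J^{X'}_n$ and $T_{nn}=1$.
\end{proof}

The time symmetric evolution of HST is now explicit. Start at time $-n_*\ell$, with $n_*$ arbitrarily large, in the state $\Phi^X_{n_*}(\rho)$. During the tick that begins at $-n\ell$, use $H_{in}=(i/\ell)\ln T_n$ on $\cH_n$ and $H_{out}=0$. At positive times apply the inverse steps in reverse order, as prescribed in \cite{smatrix}. By (i) the state of $\cH_n$ at times $\pm n\ell$ is $\Phi^X_n(\rho)$, whatever the value of $n_*$.

The labels in $\cL_n$ are Heisenberg modes, so they return to themselves under this evolution. The motion and scattering of the particles are read off from the factors (\ref{W}) belonging to early and late subdiamonds. In that formula $T_{nk}$ depends on the two diamonds only through their areas. Their relative position and boost enter through $Y$ alone.

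\subsection{Interacting Particles}

Put one fermion mode on each site of a cubic lattice of spacing $a$. At time intervals $2a$, partition the lattice into $2\times2\times2$ blocks, shifting the partition by $(a,a,a)$ at each step. Apply to every block an arbitrary number conserving unitary gate that fixes the empty state. Locate each gate at the center of its block. The wires of this circuit then join time-like separated gates, and each wire carries a Heisenberg annihilation operator.

Let $\Delta$ be the open diamond of radius $a/2$ at rest about the origin. Say that a gate at $x$ belongs to $D$ if $x+\Delta\subset D$. Let $\cB(D)$ be generated by the wires that enter gates of $D$ from gates not in $D$.

Diamonds are causally convex, so a directed path of wires that leaves the gates of $D$ never returns. No entering wire is therefore downstream of another. The operator on a wire is an odd polynomial in the operators upstream of it at any earlier time, and their adjoints. So the entering wires anti-commute with each other and with each other's adjoints, which is (P1). The same argument applies to wires entering two space-like separated diamonds. By induction on time, $\cB(D)$ contains every wire that touches a gate of $D$, and this completes (P2). The translates of $\Delta$ are disjoint, and four-volume is Lorentz invariant. Hence $v(D)\le8(2R/a)^4$, however highly $D$ is boosted, and (P3) holds after the truncation at $n_0$ described above.

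Theorem \ref{main} thus implements the QPR for every such interacting system. The lattice has a preferred frame, so its scattering amplitudes need not be Lorentz invariant.

\section{Exact and Asymptotic Symmetries}

For free particles we can remove the preferred frame. Let $h$ be the Hilbert space of square integrable solutions of the Dirac equation. It carries a unitary representation $U$ of $\cP=\mathbb{R}^4\rtimes SL(2,\CC)$. For a diamond $D$ of any radius, let $h(D)$ consist of the solutions whose Cauchy data, on the hyperplane through the screen of $D$, vanish outside $D$. Solutions propagate no faster than light. Therefore $O\subset D$ implies $h(O)\subset h(D)$, and space-like separated diamonds have orthogonal subspaces. Also $U(g)h(D)=h(gD)$. This is the causal localization of the Dirac system \cite{thaller,castrigiano}.

We use the Fock space $\Lambda h$, with the Dirac sea unfilled. Its physical states include all states of at most $N$ positive energy particles that commute with $\hat N$. The spaces $h(D)$ are infinite dimensional, and we must truncate them without spoiling the inclusions or favoring any frame.

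Let $\Gamma\subset\cP$ be a discrete subgroup with $\cP=\Gamma F$ for some compact set $F$. Such cocompact subgroups exist. The form $-7x_0^2+x_1^2+x_2^2+x_3^2$ has no non-trivial rational zero, by reduction modulo $8$. Its integral orthogonal group is therefore cocompact in its real orthogonal group \cite{bhc}. Take the preimage in $SL(2,\CC)$ of the proper orthochronous part, together with the translations $\sqrt7\,\mathbb{Z}\times\mathbb{Z}^3$. This is a cocompact relative of Schild's discrete Poincar\'e group \cite{schild}, and it contains transformations of arbitrarily large rapidity.

\begin{theorem}\label{dirac}
There are subspaces $V(D)\subset h(D)$ whose annihilation operators form a particle net, such that $U(\gamma)V(D)=V(\gamma D)$ for all $\gamma\in\Gamma$, and
\begin{equation}\label{approx}
\big\|(P_{h(D)}-P_{V(D)})\phi\big\|\le C\,e^{-mR/12}\,\|H_D\phi\|/m .
\end{equation}
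Here $P$ denotes orthogonal projection, and $H_D$ is the Dirac Hamiltonian in the rest frame of $D$. The constant depends only on $m$, $\ell$ and $\Gamma$, and not on the position or velocity of $D$.
\end{theorem}

\begin{proof}
Set $m=1$, so that $\|\phi\|_*^2\equiv\|H_D\phi\|^2=\|\phi\|^2+\|\nabla\phi\|^2$. The letter $C$ denotes constants that depend only on $\ell$ and $\Gamma$. We work with sizes $n\ge n_0$, where $n_0\ell\ge3$ and $n_0$ is fixed below. Put $w=e^{-R/6}$. Let $D_n^0$ be the diamond $|t|+|{\bf x}|<R$, and $D_n^-$ the diamond $|t|+|{\bf x}|<R-w$.

{\it A single diamond.} Let $Z_n\subset h(D_n^-)$ be spanned by the spinor valued Dirichlet eigenfunctions of $-\nabla^2$ on the ball of radius $R-w$, with eigenvalue at most $w^{-2}$, extended by zero. Comparison with a cube gives $\dim Z_n\le C(R/w)^3$. For $z\in Z_n$ we have $\|z\|_*\le2\|z\|/w$.

Integrating $\partial_r|\phi|^2$ inward from infinity shows that the integral of $|\phi|^2$ over any sphere about the origin is at most $2\|\phi\|\,\|\nabla\phi\|\le\|\phi\|_*^2$. Let $\zeta(r)$ equal $1$ for $r\le R-2w$, equal $0$ for $r\ge R-w$, and be linear in between. Then
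\begin{equation}
\|P_{h(D_n^0)}\phi-\zeta\phi\|\le\sqrt{2w}\,\|\phi\|_*,\qquad\|\nabla(\zeta\phi)\|\le2w^{-1/2}\|\phi\|_* .
\end{equation}
Let $z$ be the projection of $\zeta\phi$ on $Z_n$. The eigenvalue cutoff gives $\|\zeta\phi-z\|\le w\|\nabla(\zeta\phi)\|$. So
\begin{equation}\label{one}
\|P_{h(D^0_n)}\phi-z\|\le4\sqrt w\,\|\phi\|_*,\qquad\|z\|\le\|\phi\| .
\end{equation}

{\it Small motions.} Fix a norm on the Lie algebra of $\cP$. The generators of $U$ are first order differential operators with coefficients at most linear in ${\bf x}$ \cite{thaller}. Hence $\|U(e^{-\xi})z-z\|\le C|\xi|R\,\|z\|_*$ for $z\in Z_n$. For $|\xi|\le1$, the map $e^{-\xi}$ moves points of $D_n^0$ a Euclidean distance at most $C|\xi|R$. Put $\delta_n=w^{3/2}/(C_0R)$, with $C_0$ a large enough constant. Then $|\xi|\le\delta_n$ implies
\begin{equation}\label{small}
e^{-\xi}D_n^-\subset D_n^0,\qquad\|U(e^{-\xi})z-z\|\le\sqrt w\,\|z\|\quad(z\in Z_n).
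\end{equation}

{\it The net.} The group $\cP$ has dimension ten. So there is a set $F_n\subset F$ of at most $C\delta_n^{-10}$ points such that every element of $F$ has the form $fe^\xi$, with $f\in F_n$ and $|\xi|\le\delta_n$. For $D$ of size $n$ define
\begin{equation}
V(D)={\rm span}\,\big\{U(\lambda)Z_k\ :\ n_0\le k\le n,\ \ \lambda\in\Gamma F_k,\ \ \lambda D_k^-\subset D\big\},
\end{equation}
which is zero if $n<n_0$. This space lies in $h(D)$, increases with $D$, and is covariant under $\Gamma$.

Write $D=gD_n^0$. We can factor $g=\lambda e^\xi$ with $\lambda\in\Gamma F_n$ and $|\xi|\le\delta_n$. By (\ref{small}), $\lambda D_n^-\subset D$, so $U(g)U(e^{-\xi})Z_n\subset V(D)$. Applying (\ref{one}) and (\ref{small}) to $U(g)^{-1}\phi$, we find that $P_{h(D)}\phi$ is within $5\sqrt w\,\|H_D\phi\|$ of $V(D)$. This is (\ref{approx}). The sizes below $n_0$ are covered by enlarging $C$.

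{\it Counting.} The radius of $D_k^-$ is at least $1$. So $\lambda D_k^-\subset gD_n^0$ implies $\lambda\in g\Omega$, where $\Omega$ is the set of transformations whose translation part and Lorentz factor are at most $R$. Choose a bounded neighborhood ${\cal N}$ of the identity whose left translates by $\Gamma$ are disjoint. If $\gamma f\in g\Omega$ with $f\in F$, then $\gamma{\cal N}\subset g\Omega F^{-1}{\cal N}$. The elements of $\Omega F^{-1}{\cal N}$ have translation part and Lorentz factor at most $CR$, so this set has Haar measure at most $CR^4\cdot R^2$. By left invariance at most $CR^6$ elements $\gamma$ occur, whatever $g$ is. Altogether
\begin{equation}
\dim V(D)\le n\cdot CR^6\cdot\delta_n^{-10}\,(R/w)^3\le C\,nR^{19}e^{3R}.
\end{equation}
Let $v_n$ be the integer part of the right side for $n\ge n_0$, and zero otherwise. The constants do not depend on $n_0$. Since $\mu n/2=\pi R$ and $3<\pi$, condition (\ref{growth}) holds when $n_0$ is large enough.
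\end{proof}

Now apply Theorem \ref{main} to this net. By the case $k=n$ of (ii), the state assigned to $D$ depends on the trajectory only through a fixed unitary, and we write it as $\Phi_D(\rho)$. An element $\gamma\in\Gamma$ induces a graded unitary $\cF(D)\to\cF(\gamma D)$, which lifts to $\cH_n$ in the same way as $Y$. So $\Phi_{\gamma D}(\gamma\rho)$ is unitarily equivalent to $\Phi_D(\rho)$, and $\Gamma$ is an exact symmetry of finite diamonds.

The rest of the Poincar\'e group is an asymptotic symmetry, and we can give the rate. Let $\rho^c_D$ be the continuum state on $\Lambda h(D)$, which is exactly covariant. Let $\bar E^2$ be the expected sum of the squared particle energies in the frame of $D$. By (\ref{approx}), the probability $p$ of finding a particle in $h(D)\ominus V(D)$ is at most $C^2e^{-mR/6}\bar E^2/m^2$. Projecting on an event of probability $1-p$ changes a state by at most $2\sqrt p$ in trace norm \cite{winter}. So $\rho_D^c$ is within $2\sqrt p+p$ of $\rho_D$ tensored with the empty state. Combining this with (iii), we get a channel ${\cal R}_D$ with
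\begin{equation}\label{recover}
\big\|{\cal R}_D(\Phi_D(\rho))-\rho_D^c\big\|_1\le e^{-\pi mR}+3C\,\frac{\bar E}{m}\,e^{-mR/12}.
\end{equation}
The motion of the observer enters only through the Doppler shift of $\bar E$. As $R\to\infty$, every geodesic recovers the whole state and the exact action of $\cP$ on it.

\section{Limits Imposed by the Principle of Relativity}

The solution has only a discrete exact symmetry, it requires the mass bound (\ref{mass}), and its entropy deficit counts rest mass rather than energy. Each feature is forced, by an argument that does not use our particular code.

Banks has argued from tensor networks that HST should retain only a discrete set of geodesics and isometries \cite{shocks}. We have seen that all the geodesics can be kept. The continuous isometries cannot.

\begin{proposition}
Let density matrices $\Phi_D(\rho)$ on the spaces $\cH_n$ be given for all diamonds, and all $\rho$ in some set. Suppose they obey the QPR, as an equality of spectra, with factors that do not depend on $\rho$. Let a one parameter subgroup $g_t$ of $\cP$ act on the set, so that $\Phi_{g_tD}(g_t\rho)$ and $\Phi_D(\rho)$ have the same spectrum. If $\Phi_{g_tO}(\rho)$ tends to the maximally uncertain state as $t\to\infty$, then $\Phi_O(\rho)$ is maximally uncertain.
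\end{proposition}

For spatial translations the last hypothesis says that distant diamonds are empty. Exact translation invariance would thus forbid localized excitations altogether.

\begin{proof}
Put $f_t(\rho)=\Tr\,\Phi_{g_tO}(\rho)^2$. Some diamond $D$ contains $g_tO$ for all $|t|\le1$. For these $t$, the QPR makes $f_t$ a quadratic polynomial in the matrix elements of $\Phi_D(\rho)$. So ${\cal M}(\delta)={\rm span}\{f_t:|t|<\delta\}$ is finite dimensional for $\delta\le1$, and ${\cal M}(\delta)={\cal M}(2\delta)$ for some $\delta>0$. The operators $(L_tf)(\rho)=f(g_{-t}\rho)$ satisfy $L_tf_u=f_{u+t}$. They preserve ${\cal M}(\delta)$ for $|t|<\delta$, and hence for all $t$. They also preserve the supremum norm, so their restrictions lie in a compact group. Thus $L_{t_j}\to1$ on ${\cal M}(\delta)$ along some sequence $t_j\to\infty$. Then $f_0(\rho)=\lim f_{t_j}(\rho)$ is the purity of the maximally uncertain state, and no other state has that purity.
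\end{proof}

\begin{proposition}
If a state on $\cH_n$ is maximally uncertain on a factor of dimension $d_{n-1}$, its entropy deficit is less than $4\pi R\ell/G$.
\end{proposition}

\begin{proof}
The Araki--Lieb inequality $S_{12}\ge S_1-S_2$ \cite{al} gives $S\ge\ln d_{n-1}-\ln(d_n/d_{n-1})$. The deficit is at most $2\ln(d_n/d_{n-1})<4sn$.
\end{proof}

Take a pure state of total mass $M$ lying in the shell between two consecutive concentric diamonds. If the inner diamond is empty and the outer one has deficit $2\pi RM$, then $2GM<4\ell$. So, for a deficit law that holds wherever the particles are, (\ref{mass}) cannot be relaxed by more than a factor of four.

\begin{proposition}
Let $\Phi$ be a channel into $\cH_n$, and let $\phi_1,\phi_2$ be orthonormal. Suppose one channel recovers each of $\phi_1$, $\phi_2$ and $\phi_3=(\phi_1+\phi_2)/\sqrt2$ from its image, with trace norm error at most $\epsilon$. Then $|S(\Phi(\phi_1))-S(\Phi(\phi_2))|\le C\sqrt\epsilon\,\ln(2d_n)+\ln2$, with $C$ an absolute constant.
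\end{proposition}

\begin{proof}
Dilate both channels to isometries. Their composition takes $\phi_a$ to $\phi_a\otimes e_a$, up to an error of norm at most $\sqrt\epsilon$, where $e_a$ is a vector in the two environments. Linearity applied to $\phi_3$ gives $\|e_1-e_2\|\le5\sqrt\epsilon$. So the states of the environment of $\Phi$, for the inputs $\phi_1$ and $\phi_2$, differ by $O(\sqrt\epsilon)$ in trace norm. They have the same entropies as the outputs of $\Phi$, and each has rank at most $d_n$. Two states in dimension $2d_n$ at trace distance $\tau$ have entropies differing by at most $\tau\ln(2d_n)+\ln2$ \cite{aud}.
\end{proof}

If $\epsilon=o(n^{-2})$, two wave packets of different energy must therefore have the same deficit up to $o(R)$. A deficit $2\pi RE$ that included kinetic energy, as proposed in \cite{source}, would require the diamond to lose some of the coherence between different energies.

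Finally, \cite{burden} asks for the QPR to hold for all choices of initial state. Theorem \ref{main} gives it for all states of the particles, which is the sense of \cite{source}, where the QPR selects the initial states. It does not give it for arbitrary vectors in $\cH_n$. For $O\subset O'\subset D$, the direct map and the map through $O'$ agree on encoded states but may differ on others.

The literal requirement can be met at a price. Take $b=2^c$, and a sequence $f_\alpha\in h$ with compactly supported data and dense span. Let $V'(D)$ be spanned by those $f_\alpha$ with $\alpha\le n$ that lie in $h(D)$. Let ${\cal A}(D)$ be the fermion algebra of $V'(D)$, tensored with the first $cn^2-\dim V'(D)$ q-bits of an infinite row. This is a matrix algebra of size $d_n$. Since $cn^2-n\ge c(n-1)^2$, we have ${\cal A}(O)\subset{\cal A}(D)$ whenever $O\subset D$. Every state along one concentric chain therefore determines states on all other trajectories, and these obey the QPR. However, diamonds of fixed size far from the origin now see no particles, and the deficit law is lost. We do not know whether this stronger form of the QPR is compatible with (\ref{deficit}) and (\ref{recover}).

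\section{Conclusions}

The area law, causal unitary evolution, a maximally uncertain vacuum and the description of particles as constrained states are consistent with an exact QPR for all time-like trajectories in Minkowski space. The overlap maps have the explicit form (\ref{W}): a unitary on the particle labels, followed by a disentangler that depends only on two areas. With a Planck sized tick the construction accommodates a total rest mass of order the Planck mass. For Dirac particles it has an exact discrete symmetry containing arbitrarily large boosts, and it approaches full Poincar\'e covariance exponentially fast in the size of the diamond.

These models are not theories of quantum gravity. The bulk dynamics is an input, and it conserves particle number. Our Poincar\'e covariant example is free, and our interacting example has a preferred frame. The Hamiltonians are not built from the single trace operators of \cite{source}, and we claim nothing about scrambling or about the modular fluctuations postulated in \cite{bz}. The lattice example does show that the overlap conditions, even with identical Hamiltonians on all geodesics, do not by themselves make the particle dynamics Lorentz invariant. If HST is to derive Lorentz invariance, it must also use a condition on the overlap maps or the detailed form of its Hamiltonians.

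\end{document}
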